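# The Riemann–Roch theorem for deformation quantization from the harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of the formal Riemann–Roch theorem of Bressler, Nest and Tsygan, in all degrees. The $\widehat A$-class is obtained by squaring the supercharge of the harmonic oscillator. The only explicit value of a trace cocycle that we use is its normalization.

## 1. Introduction

The algebraic index theorem is due to Fedosov [F] and Nest–Tsygan [NT]. Its universal form is [BNT2, Theorem 3.3.1]. It says that, in Lie algebra cohomology, the trace density of the Weyl algebra is $\widehat A\,e^\theta$ times the symbol map.

**Previous proofs.** There are three main approaches to this universal identity.

- Bressler, Nest and Tsygan [BNT2] construct an action of the reduced cyclic complex on the periodic one, using noncommutative calculus and the Loday–Quillen–Tsygan theorem. They then compute a fundamental class using external products and Brodzki's formula.
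- Feigin, Felder and Shoikhet [FFS] write a Hochschild cocycle as a configuration-space integral. They obtain the component of degree $2d$ by computing Lie algebra cohomology and evaluating integrals; see also [CD]. Pflaum–Posthuma–Tang [PPT] and Willwacher [W] extend this to cyclic cocycles.
- Gui, Li and Xu [GLX], following Grady–Li–Li [GLL], give the simplest earlier proof known to me. They avoid computing Lie algebra cohomology. They construct the trace by Feynman integrals, reduce to one loop with a Gauss–Manin connection, and evaluate the one-loop diagrams.

**What is new.** The proof below uses no integral formula for the cocycle, no diagrams, no Gauss–Manin connection, no products on cyclic complexes and no computation of Lie algebra cohomology. Its two inputs are the Koszul resolution, which is already needed to define the trace density, and the classical homotopy formula for a derivation. It runs as follows.

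1. For degree reasons, the basic Hochschild cocycle extends to an $\mathfrak{sp}_{2d}$-equivariant cyclic cocycle that vanishes on chains of length $>2d$. Its value on a universal cycle is an unknown invariant power series $P$.
2. Up to homology, the chain $\sum_k 1[\alpha|\cdots|\alpha]$ depends only on the curvature of $\alpha$.
3. For the Maurer–Cartan form, step 2 says that the trace density of $1$ is $e^{\theta/u}P$.
4. For the oscillator, step 2 says that $P\cdot\prod_i 2\sinh(c_i/2u)=c_1\cdots c_d$.

**Credit for ideas.** The reduction to the unit and the use of an equivariant complex with insertion operators appear in [BNT2]. Twisting a cocycle by inserting a connection form is used in [FFS, PPT, W]. For Hochschild complexes of curved algebras see [PP, BW]. Determining an index formula from the Bott element goes back to Atiyah and Singer. See [ENN] for the oscillator form of that element and [MQ] for its equivariant Chern character.

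## 2. The theorem

Let $V=\mathbb C^{2d}$, with coordinates $y=(x_1,\xi_1,\dots,x_d,\xi_d)$. Let $W=\mathbb C[[y,t]]$ with the Moyal product, so that $[\xi_i,x_j]=t\delta_{ij}$. Put
$$K=\mathbb C((t)),\qquad A=W[t^{-1}],\qquad p_i=\xi_i/t,$$
$$\mathfrak g=t^{-1}W/t^{-1}\mathbb C[[t]],\qquad \mathfrak h=t^{-1}\operatorname{Sym}^2V^*\cong\mathfrak{sp}(V).$$
We regard $\mathfrak h$ as a Lie subalgebra of both $A$ and $\mathfrak g$. The algebra $\mathfrak g$ acts on $W$ by commutators. It acts on the formal de Rham complex $\widehat\Omega^\bullet$ of $V$ through Hamiltonian vector fields.

Lie cochains are $\mathbb C$-multilinear and continuous. Total complexes are products over the Lie degree. We write $\sim$ for "differs by a (co)boundary".

**Characteristic classes.** For $X\in\mathfrak g$, let $\Theta X\in t^{-1}W$ be the lift that vanishes at $y=0$, and let $\Gamma X$ be its component in $\mathfrak h$. Put
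$$\theta(X,Y)=[\Theta X,\Theta Y]-\Theta[X,Y]\in K,\qquad R(X,Y)=[\Gamma X,\Gamma Y]-\Gamma[X,Y]\in\mathfrak h,$$
$$\widehat A(H)=\det{}_V\left(\frac{H/2}{\sinh(H/2)}\right)^{1/2}\qquad(H\in\mathfrak h).$$

**Chains.** For an algebra $U$, let $C(U)=\bigoplus_k C_k(U)$ be the normalized Hochschild complex, with its operators $b$ and $B$. A chain of length $k$ is written $a_0[a_1|\cdots|a_k]$. It vanishes if some $a_i$ with $i\geq1$ is a scalar. The variable $u$ has degree $2$.

We form $C(A)$ over $K$ and $C(W)$ over $\mathbb C$, with completed tensor products. With $(v_1,\dots,v_{2d})=(x_1,p_1,\dots,x_d,p_d)$, define the $\mathfrak h$-invariant cycle
$$\Phi=\sum_{\rho\in S_{2d}}\operatorname{sgn}(\rho)\,1[v_{\rho(1)}|\cdots|v_{\rho(2d)}]\in C_{2d}(A).$$

**Operators.** Let $\mathcal D^{k,r}$ be the space of polydifferential maps $C_k(W)\to\widehat\Omega^r((t))$. These are the series $\sum_{i\ge i_0}t^i\phi_i$ in which each $\phi_i$ is a finite sum of operators
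$$a_0[a_1|\cdots|a_k]\longmapsto\beta\prod_{j=0}^k\bigl(\partial_y^{\nu_j}\partial_t^{m_j}a_j\bigr)\big|_{t=0}.\tag{1}$$
Here $\beta\in\widehat\Omega^r$, and $(\nu_j,m_j)\ne0$ for $j\geq1$.

Put $\mathcal D=\bigoplus\mathcal D^{k,r}$. Let $\mathcal D_K\subset\mathcal D$ consist of the $\mathbb C[[t]]$-multilinear operators, which extend to $C(A)$. Give $u^j\mathcal D^{k,r}$ degree $k+r+2j-2d$. With the differential induced by $b+uB$ and $d_{\rm dR}$, the complex $\mathcal D[u^{\pm1}]$ is the coefficient complex
$$\operatorname{Hom}^\bullet\bigl(CC^{\rm per}_\bullet(W),\ \widehat\Omega^\bullet[2d]((t))((u))\bigr)$$
of [BNT2].

Write $\sigma(a)=a|_{t=0}$. The *symbol map* is the $\mathfrak g$-invariant cocycle
$$\chi(a_0[a_1|\cdots|a_k])=\frac{u^{d-k}}{k!}\,\sigma(a_0)\,d_{\rm dR}\sigma(a_1)\cdots d_{\rm dR}\sigma(a_k).$$
A *trace density* is a cocycle $\mu\in C^\bullet(\mathfrak g,\mathfrak h;\mathcal D_K[u])$ of total degree $0$ with $\mu(\Phi)=1$.

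**Theorem** (Bressler–Nest–Tsygan). *Trace densities exist, and any two are cohomologous. Every trace density satisfies*
$$\mu\ \sim\ \widehat A(R/u)\,e^{\theta/u}\,\chi\qquad\text{in }C^\bullet(\mathfrak g,\mathfrak h;\mathcal D[u^{\pm1}]).$$

**Conventions.** In [BNT2], $\mu$ is $\tilde\mu^t\circ\iota$ and $\chi$ is $\tilde\mu\circ\sigma$. The rescalings $I$ and $J$ used there are built into $\Phi$ and $\chi$. The complex $C(W)$ must be taken over $\mathbb C$, as in the last step of the proof there, because $\chi$ is not $\mathbb C[[t]]$-linear.

Our $\theta$ is the curvature of the lifted connection, as in [BNT2, §2.7]. The cocycle displayed in [BNT2, §3.2.4] has the opposite sign. The two are exchanged by the change of convention that multiplies Lie $n$-cochains by $(-1)^{n(n-1)/2}$, which does not affect $\widehat A$.

The theorem on a manifold [BNT1, Theorem 4.6.1] follows in the usual way, by substituting a Fedosov connection form into the cochains [BNT2, §4].

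## 3. Two standard facts

Give $y$ weight $1$ and $t$ weight $2$. The Moyal product preserves weight.

**Fact 1.** *There are $K$-linear, $\mathfrak h$-equivariant, weight-preserving maps $\pi:C_{2d}(A)\to K$ and $G:C_k(A)\to C_{k+1}(A)$, with at most simple poles in $t$, such that*
$$\pi b=0,\qquad\pi(\Phi)=1,\qquad bG+Gb=1-\Phi\pi.$$

*Proof.* First work over $\mathbb C[t]$ with the subalgebra $W_0=\mathbb C[y,t]$. The Koszul complex and the normalized bar complex are weight-graded free bimodule resolutions of $W_0$. Hence antisymmetrization $W_0\otimes\Lambda^\bullet V^*\to C(W_0)$ is a weight-graded homotopy equivalence.

Contraction with the volume form identifies the source with the polynomial de Rham complex, with differential $\pm t\,d_{\rm dR}$. Under this identification $t^d\Phi$ is a nonzero constant function. The Poincaré homotopy, divided by $t$, now gives $\pi$ and $G$. Average them over the compact form of $Sp(V)$ and extend them to the completions. ∎

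**Fact 2.** *Let $U$ be a $\mathbb Z/2$-graded $\mathbb C$-algebra with a weight grading $U=\bigoplus_{w\geq0}U_w$ such that $U_0=\mathbb C$. In $(C(U)[u^{\pm1}],b+uB)$, the part of weight $0$ is $\mathbb C[u^{\pm1}]$, and each part of weight $w>0$ has a natural contracting homotopy.*

*Proof.* The first claim holds because the complex is normalized. For an even derivation $E$, let $L_E$ be its action on chains. Rinehart's formula gives a natural operator $G_E$ on $C(U)[u^{\pm1}]$ with
$$[b+uB,G_E]=L_E.$$
See [Go] and [L, §4.1], and [Ge] for graded algebras. Let $E$ be multiplication by the weight. Then $G_E/w$ is a contraction in weight $w$. ∎

## 4. The curvature lemma

Let $U$ be a graded algebra. Signs follow the Koszul rule, an entry $a$ inside the brackets having degree $|a|-1$. Put $\eta_i=|a_0|+\dots+|a_i|-i$. On $c=a_0[a_1|\cdots|a_k]$ we have
$$bc=\sum_{i=0}^{k-1}(-1)^{\eta_i}a_0[\cdots|a_ia_{i+1}|\cdots]-(-1)^{(|a_k|-1)\eta_{k-1}}a_ka_0[a_1|\cdots|a_{k-1}],$$
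where the chain in the term $i=0$ is $a_0a_1[a_2|\cdots|a_k]$. The chain $Bc$ is the sum of the signed cyclic rotations of the bracket in $1[a_0|\cdots|a_k]$. Define insertion of $a\in U$ by
$$\iota_ac=\sum_{i=0}^k(-1)^{(|a|-1)\eta_i}a_0[a_1|\cdots|a_i|a|a_{i+1}|\cdots|a_k].$$

A derivation $\delta$ acts on chains by an operator $L_\delta$, which commutes with $b$ and $B$ in the graded sense. With graded commutators,
$$[b,\iota_a]=-L_{\operatorname{ad}a},\qquad[L_\delta,\iota_a]=(-1)^{|\delta|}\iota_{\delta a},\qquad[B,\iota_a]=[\iota_a,\iota_{a'}]=0.\tag{2}$$
Indeed, in the first commutator only the terms that multiply $a$ by a neighbour survive. In the second, only the terms that differentiate $a$ survive. In the last two, all terms cancel in pairs.

A *curved algebra* is a graded $\mathbb C$-algebra $U=\bigoplus_{w\ge0}U_w$ with a derivation $\nabla$ of degree $1$ and an element $F\in U_2$, such that $\nabla^2=\operatorname{ad}F$ and $\nabla F=0$. Call it *connected* if $U_0=\mathbb C$. For such algebras the weight of a chain is the sum of the degrees of its entries. With tensor products over $\mathbb C$, put
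$$\widehat C(U)=\prod_w C(U)_w[u^{\pm1}],\qquad D_{\nabla,F}=b+uB+L_\nabla+\iota_F.$$
By (2), $D_{\nabla,F}^2=0$.

**Lemma 1.** *If $U$ is connected, the constant term $\widehat C(U)\to\mathbb C[u^{\pm1}]$ is a quasi-isomorphism.*

*Proof.* The map is surjective, so we show that its kernel is acyclic. The operators $L_\nabla$ and $\iota_F$ raise weight. Thus the lowest component of a cycle in the kernel is $(b+uB)$-closed, and by Fact 2 it has a primitive. Subtract $D_{\nabla,F}$ of this primitive and repeat. ∎

Apply this to $U=\mathbb C[z]$ with $|z|=2$, $\nabla=0$ and $F=z$. We obtain a cycle $\epsilon$ of degree $0$ with constant term $1$, which we fix. Since $\iota_z1=1[z]=Bz$, it begins
$$\epsilon=1-z/u+(\text{terms of higher weight}).\tag{3}$$
In any curved algebra, substituting $F$ for $z$ gives a cycle $\epsilon(F)$.

**Lemma 2** (curvature lemma). *Let $(U,\delta)$ be a nonnegatively graded differential algebra and let $\alpha\in U_1$. Put $\nabla=\delta+\operatorname{ad}\alpha$ and $F=\delta\alpha+\alpha^2$. Then*
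$$e^{\iota_\alpha}D_{\delta,0}=D_{\nabla,F}\,e^{\iota_\alpha}.\tag{4}$$
*If $U$ is connected, then, with respect to $D_{\nabla,F}$,*
$$\operatorname{ch}(\alpha):=e^{\iota_\alpha}1=\sum_{k\ge0}1[\underbrace{\alpha|\cdots|\alpha}_{k}]\ \sim\ \epsilon(F).\tag{5}$$

*Proof.* By (2),
$$[\iota_\alpha,D_{\delta,0}]=L_{\operatorname{ad}\alpha}+\iota_{\delta\alpha},\qquad[\iota_\alpha,[\iota_\alpha,D_{\delta,0}]]=2\iota_{\alpha^2},$$
and higher commutators vanish. This proves (4). Both sides of (5) are therefore cycles with constant term $1$, and Lemma 1 applies. ∎

## 5. An invariant power series

### 5.1. Definition

For $H\in\mathfrak h$, put $N=uB+\iota_H$ and define
$$\tau_H=\sum_{j=0}^d\tau^j_H:C(A)\to K[u],\qquad\tau^j_H=\pi(-NG)^j.$$
The term $\tau_H^j$ is supported in length $2d-2j$ and is homogeneous of degree $j$ in $(u,H)$. In particular,
$$\tau_H(\Phi)=1,\qquad\tau_H=0\ \text{ on chains of length}>2d.\tag{6}$$
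Each map $H\mapsto\tau_H^j$ is $\mathfrak h$-equivariant. That is, its derivative in the direction $[Y,H]$ is $-\tau_H^jL_{\operatorname{ad}Y}$. Taking $Y=H$ gives $\tau_H^jL_{\operatorname{ad}H}=0$.

**Lemma 3.** $\ \tau_H\circ(b+uB+\iota_H)=0$.

*Proof.* We show that $\tau^jb=-\tau^{j-1}N$, where $\tau^{-1}=0$. This holds for $j=0$. If it holds for $j$, then (2) gives
$$\tau^jNb=-\tau^jL_{\operatorname{ad}H}-\tau^jbN=\tau^{j-1}N^2=0.$$
Also $\tau^jN\Phi=0$, by length. Hence
$$\tau^{j+1}b=-\tau^jN(1-\Phi\pi-bG)=-\tau^jN.$$
Finally $\tau^dN=0$, again by length. Sum over $j$. ∎

For $\kappa\in\widehat C(\mathbb C[z])$, the expression $\tau_H(\kappa(H))$ is an invariant formal power series in $H$ with coefficients in $K[u^{\pm1}]$. By Lemma 3 it vanishes when $\kappa$ is a boundary. Define
$$P(H)=\tau_H(\epsilon(H)).$$

**Lemma 4.** *For a scalar formal variable $\lambda$, we have $\tau_H(\epsilon(H+\lambda))=e^{-\lambda/u}P(H)$.*

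*Proof.* The operator $L=L_{d/dz}$ commutes with $D_{0,z}$, because $[L,\iota_z]=\iota_1=0$. By (3), the cycle $L\epsilon$ has constant term $-1/u$. Lemma 1 gives $L\epsilon\sim-\epsilon/u$, and hence $L^j\epsilon\sim(-u)^{-j}\epsilon$. Now apply $\tau_H$ to Taylor's formula
$$\epsilon(H+\lambda)=\sum_j\frac{\lambda^j}{j!}(L^j\epsilon)(H).\qquad∎$$

### 5.2. The oscillator

**Proposition 5.** $\ P(H)=u^d\,\widehat A(H/u)$.

*Proof.* An invariant series is determined by its restriction to a Cartan subalgebra. So let
$$H=\tfrac12\sum_i c_i(x_ip_i+p_ix_i),$$
where the $c_i$ are indeterminates. The eigenvalues of $H$ on $V$ are $\pm c_i$.

Let $\psi_i$ and $\psi_i^*$ be the operators of exterior multiplication and contraction on the superspace $S=\Lambda^\bullet\mathbb C^d$. In $\operatorname{End}(S)\otimes A[c_1,\dots,c_d]$ consider the odd element
$$Q=\sum_i(\psi_i^*p_i-c_i\psi_ix_i).$$
The relations $[p_i,x_j]=\delta_{ij}=\psi_i\psi_j^*+\psi_j^*\psi_i$ give
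$$-Q^2=H+Z,\qquad Z=\sum_ic_i\bigl(\tfrac12-\psi_i\psi_i^*\bigr).$$
Here $Z$ is a diagonal matrix with scalar entries.

We use the usual supertrace of chains. For $e_i\in\operatorname{End}S$ it is
$$\operatorname{str}\bigl(e_0a_0[e_1a_1|\cdots|e_ka_k]\bigr)=(-1)^{\sum_i i|e_i|}\operatorname{str}(e_0\cdots e_k)\,a_0[a_1|\cdots|a_k].$$
It commutes with $b$, $B$ and $\iota_H$, by cyclicity of the matrix supertrace. Moreover $\operatorname{str}\circ\,\iota_Z=0$, because the complex is normalized. Thus $\tau_H\circ\operatorname{str}$ annihilates the image of $b+uB+\iota_{-Q^2}$.

Apply Lemma 2 to the free associative algebra $\mathbb C\langle q\rangle$, with $|q|=1$, $\delta=-\operatorname{ad}q$ and $\alpha=q$. Here $\nabla=0$ and $F=-q^2$, so $\operatorname{ch}(q)\sim\epsilon(-q^2)$. Substituting $Q$ for $q$ gives
$$\tau_H\operatorname{str}\epsilon(H+Z)=\tau_H\operatorname{str}\operatorname{ch}(Q).\tag{7}$$
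This substitution converges in $K[u^{\pm1}][[c_1,\dots,c_d]]$. Indeed, a word with nonzero supertrace has equally many letters $\psi$ and $\psi^*$, so a chain of weight $w$ contributes only in order at least $w/2$ in the $c_i$.

*The left side of (7).* Since $Z$ is diagonal, Lemma 4 shows that it equals
$$P(H)\operatorname{str}e^{-Z/u}=P(H)\prod_i\bigl(e^{-c_i/2u}-e^{c_i/2u}\bigr).$$

*The right side of (7).* A word in the $\psi_i,\psi_i^*$ has supertrace zero unless all $2d$ letters occur. So the terms of length $<2d$ vanish. The terms of length $>2d$ vanish by (6).

In length $2d$ each letter occurs exactly once. The supertrace is alternating in their order, since anticommutators give shorter words. Its value on $\psi_1\psi_1^*\cdots\psi_d\psi_d^*$ is $(-1)^d$. This cancels the sign $(-1)^{1+\dots+2d}=(-1)^d$ in the supertrace of chains. Hence the right side equals
$$\prod_i(-c_i)\,\tau_H(\Phi)=\prod_i(-c_i).$$

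Comparing the two sides, we get
$$P(H)=\prod_i\frac{c_i}{2\sinh(c_i/2u)}=u^d\,\widehat A(H/u).\qquad∎$$

## 6. The trace density of the unit

Let $C(A)^*$ be the space of continuous $K$-valued Hochschild cochains.

**Proposition 6.** *There is a cocycle $\mu_0\in C^\bullet(\mathfrak g,\mathfrak h;C(A)^*[u])$, of degree $0$ in the grading of §2, such that*
$$\mu_0(\Phi)=1,\qquad\mu_0(1)\sim u^d\,\widehat A(R/u)\,e^{\theta/u}.$$

*Proof.* Consider the differential algebra $\mathcal A=C^\bullet(\mathfrak g;A)$, graded by Lie degree. Its differential is $\delta=\delta_0+\operatorname{ad}\Theta$, where $\delta_0$ is the differential for trivial coefficients. By definition,
$$\theta=\delta_0\Theta+\Theta^2,\qquad R=\delta_0\Gamma+\Gamma^2.$$
Take $\alpha=\Gamma-\Theta$ in Lemma 2. Then
$$\nabla=\delta_0+\operatorname{ad}\Gamma,\qquad F=R-\theta.$$
The cochains $\alpha$, $R$ and $\theta$ are relative: they are $\mathfrak h$-equivariant and vanish when an argument lies in $\mathfrak h$.

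A Lie cochain with values in $C(A)^*[u]$ can be evaluated on chains of $\mathcal A$, by multiplying the Lie cochain parts with Koszul signs. This gives a map
$$\widehat C(\mathcal A)\to C^\bullet(\mathfrak g;K[u^{\pm1}]),$$
which sends weight $w$ into Lie degrees $\ge w$. By the Leibniz rule, an even cochain is a cocycle exactly when this map intertwines $D_{\delta,0}$ and $\delta_0$.

Substitute the even cochain $R$ for $H$ in the polynomial $\tau_H$. The resulting map $\tau_R$ satisfies
$$\tau_R\circ(b+uB+\iota_R)=0,\qquad\tau_R\circ\iota_\theta=0,\qquad\delta_0\circ\tau_R=\tau_R\circ L_\nabla.$$
The first identity is Lemma 3. The second holds because $\theta$ has scalar values. For the third, use the Bianchi identity $\delta_0R=-[\Gamma,R]$. By the equivariance in §5.1, differentiating the copies of $R$ inside $\tau_R$ contributes $\tau_RL_{\operatorname{ad}\Gamma}$. Differentiating the entries of the chain contributes $\tau_RL_{\delta_0}$.

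Thus $\tau_RD_{\nabla,F}=\delta_0\tau_R$. By (4),
$$\mu_0=\tau_R\circ e^{\iota_\alpha}$$
is a cocycle. It is relative because $\alpha$ and $R$ are relative and $\tau$ is equivariant. It has degree $0$ by the homogeneity of the $\tau^j$, and $\mu_0(\Phi)=1$ by (6).

Finally apply (5) in the connected subalgebra
$$U=\mathbb C\oplus C^{>0}(\mathfrak g,\mathfrak h;A)\subset\mathcal A.$$
Since $\tau_R$ sends $\widehat C(U)$ to relative cochains, we obtain, in the relative complex,
$$\mu_0(1)=\tau_R(\operatorname{ch}\alpha)\ \sim\ \tau_R(\epsilon(R-\theta))=e^{\theta/u}P(R).$$
The last equality is Lemma 4. Proposition 5 completes the proof. ∎

## 7. Proof of the theorem

It remains to pass to polydifferential cocycles, and to check that their classes are determined by the value on $1$.

An operator (1) has the form $c\mapsto\beta\cdot\ell(T_yc)$. Here $T_y$ translates all entries of $c$ by $y$, and $\ell$ is a derivative evaluated at the origin. For $\mathcal D_K$ we take $\ell$ to be $K$-linear. Translations are automorphisms of the Moyal product, so $T_y$ commutes with $b$ and $B$. It also fixes the normalized chains $1$ and $\Phi$.

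We may therefore compose $\ell$ with the homotopy of Fact 1, or with that of Fact 2 for the Moyal algebra $\mathbb C[y,t]$, leaving $\beta$ and $T_y$ unchanged. The result is an operator of the same kind, because the homotopies preserve weight and have bounded poles in $t$, and the weight spaces of polynomial chains are finite-dimensional. This gives:

**(a)** If $\phi\in\mathcal D_K$ satisfies $\phi\circ b=0$ and $\phi(\Phi)=0$, then $\phi=\phi'\circ b$.

**(b)** If $\phi\in\mathcal D[u^{\pm1}]$ satisfies $\phi\circ(b+uB)=0$ and $\phi(1)=0$, then $\phi=\phi'\circ(b+uB)$ with $\phi'(1)=0$.

In both cases $\phi\mapsto\phi'$ is linear, continuous and $\mathfrak h$-equivariant, and it preserves form degree. So (a) and (b) also apply to relative Lie cochains.

Statement (a) holds equally in the space $\widehat{\mathcal D}_K$ of all continuous $K$-linear operators. In this space each $\phi_i$ may be an infinite sum of terms (1) with $\beta\to0$ in the $y$-adic topology. It contains $C(A)^*$, by Taylor's formula $a(0)=\sum_\nu(-y)^\nu\partial_y^\nu a(y)/\nu!$.

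**Lemma 7.** *Let $\phi$ be a relative cocycle with values in $\mathcal D_K[u]$ or in $\widehat{\mathcal D}_K[u]$. Suppose that $\phi$ vanishes on $\Phi$ and on chains of length $>2d$. Then $\phi$ is the coboundary of a cochain supported in lengths $<2d$.*

*Proof.* Composition with $b$ is the only part of the differential that raises length. So the component of $\phi$ of greatest length is $b$-closed, and by (a) it is $b$-exact. Subtracting the corresponding coboundary lowers the greatest length. Repeat. ∎

**Existence.** The operator $\pi T_y\in\mathcal D_K$ is $\mathfrak h$-invariant and $b$-closed, and it sends $\Phi$ to the constant $1$. For $X\in\mathfrak g$, formula (2) gives $L_X\Phi=-b\,\iota_{\Theta X}\Phi$, and $\pi T_y$ annihilates this chain. Thus the coboundary of $\pi T_y$ satisfies the hypotheses of Lemma 7. Subtracting the primitive given by that lemma from $\pi T_y$ yields a trace density.

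**Uniqueness.** A trace density vanishes in lengths $>2d$, for degree reasons. So Lemma 7 applies to the difference of two trace densities. It also applies, in $\widehat{\mathcal D}_K[u]$, to $\mu-\mu_0$. Evaluation on the invariant cycle $1$ is a chain map, and $\chi(1)=u^d$. Proposition 6 therefore gives
$$\mu(1)\sim\widehat A(R/u)\,e^{\theta/u}\,\chi(1).\tag{8}$$

**The Riemann–Roch identity.** Evaluation on $1$,
$$C^\bullet(\mathfrak g,\mathfrak h;\mathcal D[u^{\pm1}])\longrightarrow C^\bullet\bigl(\mathfrak g,\mathfrak h;\widehat\Omega^\bullet[2d]((t))[u^{\pm1}]\bigr),$$
is surjective, since $\gamma$ is the image of the operator $a_0\mapsto\gamma\,\sigma(a_0)$.

Its kernel is acyclic. To see this, take a cocycle in the kernel and consider the component on which the sum of Lie degree and form degree is smallest. This component is $(b+uB)$-closed, so by (b) it can be removed by a coboundary within the kernel. Repeat. Form degrees are at most $2d$, so each Lie degree is changed only finitely many times and the process converges.

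Evaluation on $1$ is therefore a quasi-isomorphism, and (8) implies
$$\mu\sim\widehat A(R/u)\,e^{\theta/u}\,\chi.\qquad∎$$
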